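\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fol}{{\bar F}}
\newcommand{\Sol}{{\bar S}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cTol}{\overline{\cT}}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Qcoh}{\mathsf{Qcoh}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

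\begin{document}

\title[The derived equivalence for a degree 6 del Pezzo surface]{A short proof of the derived equivalence for a degree 6 del Pezzo surface over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blunk, Sierra, and Smith showed that a degree six del Pezzo surface $S$ over any field carries an explicit vector bundle $\cT$ for which
$$\RHom_S(\cT,-):\sD^b(\coh S)\to\sD^b(\fmod\End_S\cT)$$
is an equivalence. We give a direct proof from the hexagon of $(-1)$-curves. The higher self-extensions of $\cT$ vanish because a certain curve is connected, and $\cT$ generates because two Koszul complexes produce the structure sheaf of any geometric point.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be any field and let $S$ be a del Pezzo surface of degree six over $F$, that is, a smooth, projective, geometrically integral surface with $-K_S$ ample and $K_S^2=6$.

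Fix an \emph{algebraic} closure $\Fol$ of $F$. A bar indicates base change to $\Fol$. We write $\coh S$ for the category of coherent sheaves on $S$, and $\fmod A$ for that of finitely generated right modules over an algebra $A$.

Blunk \cite{Bl} classified these surfaces by means of two separable algebras $B$ and $Q$. Blunk, Sierra, and Smith then considered a vector bundle $\cT$, recalled in Section~\ref{sec.facts}, whose endomorphism algebra $A$ is finite dimensional with semisimple quotient $B\times Q\times F$. They proved \cite[Thm.~4.5]{BSS} that $\RHom_S(\cT,-)$ is an equivalence
\begin{equation}\label{main.res}
\sD^b(\coh S)\equiv\sD^b(\fmod A).
\end{equation}
Theorem~\ref{thm.main} below is the same statement, for the same bundle and with no restriction on $F$.

The two things to be shown are that $\cT$ has no higher self-extensions and that it generates. In \cite{BSS} the first is done by classifying the differences of the divisors involved and inducting on their degree. The second is done by generating every line bundle on $\Sol$, passing to all coherent sheaves through the Cox ring, and descending with the Ravenel--Neeman theorem. The shortest alternative we know of starts from Beilinson's theorem \cite{Be} and Orlov's blow-up formula \cite{Or}, and mutates the resulting exceptional collection into the three-block collection of Karpov and Nogin \cite{KN}; see \cite[Prop.~3.1]{Ku}. One must then check that this collection is strong, and descend as in \cite{AB} or \cite{BDM}. A third approach to generation on toric surfaces, going back to King \cite{Ki}, is to resolve the diagonal; see also \cite{HHL,BE}.

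The proof given here uses none of these results, and does not start from the derived category of any other variety. For the vanishing, we observe that each difference of divisors is the canonical class plus a reduced connected curve. For generation, we cut a chain of four $(-1)$-curves in two ways. The first Koszul complex obtained in this way produces the line bundle of the chain, and the second produces a point. Apart from the classical description of $\Sol$ and basic homological algebra, we need only Serre duality and flat base change.

\bigskip
{\bf Acknowledgments.} Several ingredients are borrowed. The bundle $\cT$, the triangular form of $A$, and the bound on its global dimension come from \cite{Bl,BSS}. Lemma~\ref{lem.connected} is the easiest case of a classical vanishing theorem of Ramanujam \cite{Ra}. The Koszul complex of two disjoint $(-1)$-curves is also used in \cite{BSS}, for a different pair of curves, and our sequence (\ref{first.cut}) is a mutation in the sense of \cite{KN}. Testing an object against points is standard \cite{Br}, and the adjunction argument in Theorem~\ref{thm.main} is the usual one in tilting theory \cite{Ba,Bo}. All of these are proved below in the form needed. The simplification lies in the proofs of Proposition~\ref{prop.diffs} and Lemma~\ref{lem.points}.

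\section{Basic facts about the hexagon}\label{sec.facts}

Over a separable closure of $F$, and hence over $\Fol$, the surface $S$ becomes the blowup of $\PP^2$ at the three coordinate points \cite[Prop.~2.1]{Bl}. In particular $H^1(\Sol,\cO_\Sol)=0$. We call the six $(-1)$-curves {\sf sides} and label them $E_i$, $i\in\ZZ/6$, so that two distinct sides meet exactly when they are joined in the diagram
$$
\xymatrix@R=1pc@C=1pc{
& E_1 \ar@{-}[r]\ar@{-}[dl] & E_2 \ar@{-}[dr] & \\
E_0 \ar@{-}[dr] &&& E_3 \ar@{-}[dl] \\
& E_5 \ar@{-}[r] & E_4 &
}
$$
Writing $K$ for the canonical class of $\Sol$ and $\sim$ for linear equivalence, we have
$$Z:=E_0+\cdots+E_5\sim -K.$$
The chains of two and of three consecutive sides are
$$C_i:=E_i+E_{i+1},\qquad H_i:=E_i+E_{i+1}+E_{i+2}.$$

We use the two familiar ways of blowing down $\Sol$. A {\sf ruling} of $\PP^1\times\PP^1$ means a fiber of either projection.
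\begin{enumerate}
\item[(a)] Contracting $E_i$, $E_{i+2}$, and $E_{i+4}$ gives $f_i:\Sol\to\PP^2$. The other three sides map to lines, and $H_i$ is the pullback of the line $f_i(E_{i+1})$.
\item[(b)] Contracting the opposite sides $E_i$ and $E_{i+3}$ gives $g_i:\Sol\to\PP^1\times\PP^1$. The sides $E_{i+1},E_{i+4}$ map to rulings of one family, and $E_{i+2},E_{i+5}$ to rulings of the other. The pullbacks of $g_i(E_{i+1})$ and $g_i(E_{i+2})$ are $C_i$ and $C_{i+2}$.
\end{enumerate}
These maps are coordinate projections in the models $\{x_0y_0=x_1y_1=x_2y_2\}\subset\PP^2\times\PP^2$ and $\{X_0Y_0Z_0=X_1Y_1Z_1\}\subset(\PP^1)^3$ of $\Sol$ given in \cite[\S2]{Bl}.

The sides are defined over a finite Galois extension of $F$. Its Galois group preserves incidence, so it permutes the six divisors $H_i$ and the six divisors $C_i$ (not only their classes). Galois descent therefore gives vector bundles $\cI$ and $\cJ$ on $S$ with
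$$
\overline{\cI}=\bigoplus_{i\in\ZZ/6}\cO_\Sol(H_i),\qquad
\overline{\cJ}=\bigoplus_{i\in\ZZ/6}\cO_\Sol(C_i).
$$
These are the bundles of \cite{BSS}, where $E_0,\dots,E_5$ are called $M_3,L_1,M_2,L_3,M_1,L_2$. Put
$$
\cT:=\cI\oplus\cJ\oplus\cO_S,\qquad B:=\End_S\cI,\qquad Q:=\End_S\cJ,\qquad A:=\End_S\cT.
$$
The three algebras are finite dimensional because $S$ is projective. The bundle $\cTol$ is the sum of the $\cO_\Sol(D)$ with $D$ in the list
\begin{equation}\label{divisors}
0,\quad C_i,\quad H_i\qquad(i\in\ZZ/6).
\end{equation}

We pass between $S$ and $\Sol$ by flat base change. For a vector bundle $\cE$ on $S$ and $\cN\in\sD^b(\coh S)$, the \v Cech complex of a finite affine cover gives
\begin{equation}\label{base.change}
\RHom_S(\cE,\cN)\otimes_F\Fol\;\cong\;\RHom_\Sol(\overline{\cE},\overline{\cN}).
\end{equation}

The next two statements contain all that we need to know about $A$.

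\begin{lem}\label{lem.triangular}
The algebras $B$ and $Q$ are semisimple, and
$$
A=\begin{pmatrix}
B&\Hom_S(\cJ,\cI)&\Hom_S(\cO_S,\cI)\\
0&Q&\Hom_S(\cO_S,\cJ)\\
0&0&F
\end{pmatrix}.
$$
Hence the radical $N$ of $A$ is the strictly upper triangular part, and $A/N=B\times Q\times F$.
\end{lem}

\begin{proof}
The divisors $H_i$, $C_i$, $0$ have degrees $3$, $2$, $0$ with respect to the ample class $-K$. A nonzero map of line bundles on $\Sol$ either is an isomorphism or vanishes along a curve, and in the second case it raises the degree. By (\ref{base.change}), the entries below the diagonal are therefore zero, and $B\otimes_F\Fol$ and $Q\otimes_F\Fol$ are products of matrix algebras. So $B$ and $Q$ have no nonzero nilpotent ideals.
\end{proof}

\begin{prop}\label{prop.gldim}
Every $M\in\fmod A$ has projective dimension at most $2$.
\end{prop}

\begin{proof}
Let $e_1,e_2,e_3$ be the diagonal idempotents, so that $e_iNe_j=0$ for $j\le i$. Suppose $Me_j=0$ for all $j<r$. Then the projective cover $P$ of $M$ is a summand of a sum of modules $e_iA$ with $i\ge r$. The kernel of $P\to M$ lies in $PN$, so it is killed by $e_j$ for all $j\le r$. Taking $r=1,2,3$ in turn shows that the third syzygy of any module is zero.
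\end{proof}

\section{Cohomology vanishing}

The vanishing we need comes from the connectedness of a curve.

\begin{lem}\label{lem.connected}
If $G$ is a nonempty, reduced, connected curve on $\Sol$, then $H^n(\Sol,\cO_\Sol(K+G))=0$ for $n>0$.
\end{lem}

\begin{proof}
The restriction $H^0(\cO_\Sol)\to H^0(\cO_G)=\Fol$ is bijective and $H^1(\cO_\Sol)=0$. The sequence $0\to\cO_\Sol(-G)\to\cO_\Sol\to\cO_G\to0$ thus gives $H^0(\cO_\Sol(-G))=H^1(\cO_\Sol(-G))=0$. Now apply Serre duality.
\end{proof}

\begin{prop}\label{prop.diffs}
If $D$ and $D'$ are in the list (\ref{divisors}), then $H^n(\Sol,\cO_\Sol(D-D'))=0$ for $n>0$.
\end{prop}

\begin{proof}
We have
$$D-D'\sim K+D+(Z-D').$$
The curve $Z-D'$ is the hexagon with at most three consecutive sides removed. It is reduced and connected, and it contains three consecutive sides. If $D=0$, apply Lemma~\ref{lem.connected} to it.

Otherwise $D$ is linearly equivalent to an integral curve $R$ that is not a side. For $D=H_i$, let $R$ be the preimage under $f_i$ of a general line; it meets $E_{i+1}$, $E_{i+3}$, and $E_{i+5}$. For $D=C_i$, let $R$ be the preimage under $g_i$ of a general ruling in the family of $g_i(E_{i+1})$; it meets $E_{i+2}$ and $E_{i+5}$. In both cases $R$ meets one of any three consecutive sides. Hence $G=R+(Z-D')$ is reduced and connected, and Lemma~\ref{lem.connected} applies.
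\end{proof}

\section{The tilting bundle and the equivalence}

We now prove the two tilting properties of $\cT$ and deduce (\ref{main.res}).

\begin{prop}\label{prop.ext}
$\Ext^n_S(\cT,\cT)=0$ for all $n>0$.
\end{prop}

\begin{proof}
By (\ref{base.change}), $\Ext^n_S(\cT,\cT)\otimes_F\Fol$ is a direct sum of the groups in Proposition~\ref{prop.diffs}.
\end{proof}

For an object $X$ of a triangulated category, $\langle X\rangle$ is the smallest full subcategory that contains $X$ and is closed under isomorphisms, shifts, cones, and direct summands.

Let $D$ and $D'$ be effective divisors on $\Sol$ whose scheme-theoretic intersection is finite or empty. Their local equations form a regular sequence at each common point, so there is an exact Koszul complex
\begin{equation}\label{koszul}
0\to\cO_\Sol\to\cO_\Sol(D)\oplus\cO_\Sol(D')\to\cO_\Sol(D+D')\to\cO_{D\cap D'}\to0.
\end{equation}

\begin{lem}\label{lem.points}
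For every closed point $p\in\Sol$, the skyscraper sheaf $\cO_p$ lies in $\langle\cTol\rangle$.
\end{lem}

\begin{proof}
The point $p$ lies on at most two sides, so it avoids one of the three pairs of opposite sides. After shifting the labels, $p\notin E_0\cup E_3$. Write the chain $W:=E_0+E_1+E_2+E_3$ in two ways:
$$W=E_0+C_1+E_3=C_0+C_2.$$

The sides $E_0$ and $E_3$ are disjoint. Their Koszul complex, twisted by $C_1$, is
\begin{equation}\label{first.cut}
0\to\cO_\Sol(C_1)\to\cO_\Sol(H_0)\oplus\cO_\Sol(H_1)\to\cO_\Sol(W)\to0.
\end{equation}
Thus $\cO_\Sol(W)\in\langle\cTol\rangle$.

By (b), the two rulings through $g_0(p)$ pull back to divisors linearly equivalent to $C_0$ and $C_2$. Their scheme-theoretic intersection is the fiber of $g_0$ over $g_0(p)$. This fiber is the reduced point $p$, because $g_0$ contracts only $E_0$ and $E_3$. Their Koszul complex is therefore
\begin{equation}\label{second.cut}
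0\to\cO_\Sol\to\cO_\Sol(C_0)\oplus\cO_\Sol(C_2)\to\cO_\Sol(W)\to\cO_p\to0.
\end{equation}
Thus $\cO_p\in\langle\cTol\rangle$.
\end{proof}

\begin{thm}\label{thm.generates}
If $\cN\in\sD^b(\coh S)$ and $\RHom_S(\cT,\cN)=0$, then $\cN=0$.
\end{thm}

\begin{proof}
By (\ref{base.change}), $\RHom_\Sol(\cTol,\overline{\cN})=0$. Lemma~\ref{lem.points} then gives $\RHom_\Sol(\cO_p,\overline{\cN})=0$ for every closed point $p$.

Suppose $\cN\ne0$. Then $\overline{\cN}\neq0$ by faithful flatness. Let $\cH^m$ be its highest nonzero cohomology sheaf, and let $p$ be a closed point in the support of $\cH^m$. Serre duality \cite[Thm.~3.12]{Huy} and the isomorphism $\cO_p(K)\cong\cO_p$ give
$$
\Hom(\cO_p,\overline{\cN}[m+2])^*\cong\Hom(\overline{\cN}[m],\cO_p)\cong\Hom(\cH^m,\cO_p).
$$
The last group is nonzero by Nakayama's lemma, a contradiction.
\end{proof}

\begin{thm}[Blunk--Sierra--Smith]\label{thm.main}
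For every degree six del Pezzo surface $S$ over every field $F$, the functor
$$\RHom_S(\cT,-):\sD^b(\coh S)\to\sD^b(\fmod A)$$
is an equivalence.
\end{thm}

\begin{proof}
The functor $\Psi=\RHom_S(\cT,-)$ takes values in $\sD^b(\fmod A)$ because $\cT$ is locally free and $S$ is projective. By Proposition~\ref{prop.gldim}, every object of $\sD^b(\fmod A)$ is isomorphic to a bounded complex of finitely generated projective modules. Hence $\sD^b(\fmod A)=\langle A\rangle$, and $\Phi=-\otimes^L_A\cT$ takes values in $\sD^b(\coh S)$. By tensor-Hom adjunction, $\Phi$ is left adjoint to $\Psi$. We show that the unit $\eta$ and the counit $\varepsilon$ are invertible.

The map $\eta_A:A\to\RHom_S(\cT,\cT)$ is invertible by Proposition~\ref{prop.ext}. The class of objects at which $\eta$ is invertible is closed under shifts, cones, and summands, so it is all of $\langle A\rangle=\sD^b(\fmod A)$.

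For $\cM\in\sD^b(\coh S)$, let $\cN$ be the cone of $\varepsilon_\cM:\Phi\Psi\cM\to\cM$. The identity $\Psi(\varepsilon_\cM)\circ\eta_{\Psi\cM}=\mathrm{id}$ shows that $\Psi(\varepsilon_\cM)$ is invertible, so $\Psi\cN=0$. By Theorem~\ref{thm.generates}, $\cN=0$, and $\varepsilon_\cM$ is invertible.
\end{proof}

The definition of a tilting bundle in \cite{BSS} asks for generation of the unbounded derived category. We did not need this, but it now follows.

\begin{cor}
We have $\langle\cT\rangle=\sD^b(\coh S)$. Moreover, if $\cN\in\sD(\Qcoh S)$ and $\RHom_S(\cT,\cN)=0$, then $\cN=0$.
\end{cor}

\begin{proof}
The equivalence $\Phi$ sends $A$ to $\cT$, which gives the first claim. If $\RHom_S(\cT,\cN)=0$, it follows that $\RHom_S(\cO_S(nK_S),\cN)=0$ for all $n\in\ZZ$. An object of $\sD(\Qcoh S)$ that is right orthogonal to all shifts of all integer powers of an ample line bundle is zero \cite[Example~1.10]{Ne}.
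\end{proof}

\end{document}
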